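\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\lct}{\operatorname{lct}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nklt}{\operatorname{Nklt}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcM}{\mathcal{M}}

\title[Alpha invariants of smooth complete intersections]{Alpha invariants of smooth complete intersections of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the global log canonical threshold, or alpha invariant, of the hyperplane class on every smooth complete intersection, with no assumption on the codimension or on the equations.
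The bound does not depend on the dimension when the degrees are bounded and the codimension grows at most linearly.
In particular, the threshold of a smooth Fano or Calabi--Yau complete intersection of dimension $n$ is greater than $1/5$ for $n \ge 3$, and greater than $1/2$ for $n \ge 599$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The ground field is $\mathbb{C}$.

This article concerns the singularities of divisors on a smooth complete intersection $X \subset \mbP^{n+c}$ of dimension $n$ and codimension $c$.
Let $H$ be the hyperplane class.
The {\it global log canonical threshold} $\lct (X;H)$ is the largest number $t$ such that $(X,tD)$ is log canonical for all effective $\mbQ$-divisors $D \sim_{\mbQ} H$.
It is the algebraic form of Tian's alpha invariant \cite{Ti87}, and lower bounds for it are a standard ingredient in proofs of K-stability and of birational rigidity.

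The inequality $\mult_p D \le \deg X$ gives $\lct (X;H) \ge 1/\deg X$, which is exponentially small in $c$.
Much more is known in small codimension.
Cheltsov \cite{Ch01} proved $\lct (X;H) \ge n/(n+1)$ for every smooth Fano hypersurface of index one.
Zhuang's proof of K-stability \cite{Zh20} gives $\lct (X;H) \ge 1/2$ for every smooth Fano complete intersection of index one with $n \ge 10 c$.
For general members of many families of index one with $n \ge 2c+3$, Pukhlikov \cite{Pu18} proved $\lct (X;H) = 1$.
The results which hold for all smooth members rest on the following inequality and on its extension to cycles \cite{Su17}.

\begin{Thm}[\cite{Pu02}, \cite{Ch06}] \label{thm:mult}
Let $D \sim_{\mbQ} H$ be an effective $\mbQ$-divisor on a smooth complete intersection of codimension $c$.
Then $\mult_Z D \le 1$ for every subvariety $Z$ with $\dim Z \ge c$.
\end{Thm}

This says less as $c$ grows, and it says nothing for $c \ge n$, which is the case for Calabi--Yau intersections of quadrics.
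It is therefore natural to ask whether $\lct (X;H)$ can be arbitrarily small among smooth Fano or Calabi--Yau complete intersections.
One can also ask how much of the following result survives on a complete intersection.

\begin{Thm}[\cite{dFEM03}] \label{thm:dFEM}
Let $\mcM \subset |\mcO_{\mbP^n} (m)|$ be a linear system whose base locus has codimension at least $j$.
Then $\lct (\mbP^n, \frac{1}{m} \mcM) \ge j$.
\end{Thm}

Our main theorem addresses both questions, for all multidegrees.

\begin{Thm} \label{mainthm}
Let $X$ be a smooth complete intersection of dimension $n \ge 2$ and multidegree $(d_1,\dots,d_c)$.
Put $w = \sum (d_i - 1)$ and $k = \lceil n/2 \rceil$.
Let $\mcM \subset |mH|$ be a linear system whose base locus has codimension at least $j \ge 1$.
\begin{enumerate}
\item We have
\[
\lct \left( X, \tfrac{1}{m} \mcM \right) \ge \frac{j k}{k + (w+j-1) (\deg X)^{1/k}}.
\]
\item If $w + j \le k$, then $\lct (X, \frac{1}{m} \mcM) \ge j$.
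\end{enumerate}
\end{Thm}

The bound in (2) is attained by the system spanned by $j$ general hyperplanes.
Taking $j = 1$ in (1), we may replace $\deg X$ in the elementary estimate by a root of it.

\begin{Cor} \label{cor:general}
In the notation of \emph{Theorem \ref{mainthm}},
\[
\frac{k}{k + w (\deg X)^{1/k}} \le \lct (X;H) \le \frac{n}{(\deg X)^{1/n}}.
\]
In particular, if $c \le bn$ and $d_i \le d$ for all $i$, then
\[
\lct (X;H) \ge \frac{1}{1 + 2 b (d-1) d^{2b}}.
\]
\end{Cor}

When $-K_X$ is nef, a finer count gives absolute constants.
So the answer to the first question is negative, and in large dimension the bound $1/2$ needs no condition on $c$.

\begin{Cor} \label{cor:CY}
Let $X$ be a smooth Fano or Calabi--Yau complete intersection of dimension $n \ge 3$.
Then $\lct (X;H) > 1/5$.
If $n \ge 599$, then $\lct (X;H) > 1/2$.
\end{Cor}

The proof has two steps.
First we replace Theorem \ref{thm:mult} by a cohomological argument in which $n/2$ takes the place of $c$.
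It combines Nadel vanishing with a Koszul resolution familiar from the infinitesimal Torelli problem (see \cite{Fl86}).
Then we cut the non-klt locus down to finitely many points and estimate the colength of a multiplier ideal in two ways.
This second step is the method of Zhuang \cite{Zh20}, see also \cite{Kol19}.

Outside the range of Theorem \ref{mainthm}(2), we do not determine the exact value of the threshold, and we do not claim that $1/5$ and $1/2$ are optimal.
A gap also remains between the exponents $1/k$ and $1/n$ in Corollary \ref{cor:general}.
We expect the latter to be the correct one.

\begin{Conj}
For any $n \ge 2$, $d \ge 2$ and $\varepsilon > 0$ there is $C > 0$ such that
\[
\lct (X;H) \ge C (\deg X)^{-1/n - \varepsilon}
\]
for all smooth $n$-dimensional complete intersections $X$ of hypersurfaces of degree at most $d$.
\end{Conj}

\section{Preliminaries} \label{sec:prelim}

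Let $Y$ be a smooth projective variety.
For a prime divisor $F$ over $Y$, we write $A_Y (F)$ for its log discrepancy.
A single effective divisor is regarded as a linear system with one member.

\begin{Def}
Let $\mcM$ be a non-empty linear system on $Y$ with base ideal $\mathfrak{b}$, and let $t > 0$ be a rational number.
The {\it log canonical threshold} of $(Y,t\mcM)$ is
\[
\lct (Y, t \mcM) = \inf_F \frac{A_Y (F)}{t \ord_F (\mathfrak{b})}.
\]
It is a positive rational number, or $+\infty$ if $\mcM$ is free.
The {\it multiplier ideal} $\mcJ (Y, t \mcM)$ consists of the germs $f$ such that
\[
\ord_F (f) > t \ord_F (\mathfrak{b}) - A_Y (F)
\]
for every $F$ whose center passes through the point in question.
We denote by $\Nklt (Y,t\mcM)$ the closed subscheme which it defines.
\end{Def}

\subsection{Complete intersections} \label{sec:ci}

From now on $X \subset \mbP^{n+c}$ is a smooth complete intersection of dimension $n \ge 2$ and multidegree $(d_1,\dots,d_c)$.
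Linear equations change neither $w = \sum (d_i-1)$ nor $\deg X = \prod d_i$, so we assume $d_i \ge 2$ for all $i$.
By adjunction, $K_X \sim (w-n-1) H$.

\begin{Def}
For positive integers $k$ and $j$, we put
\[
h (k,j) = \sum_{a} \binom{a_1 + \cdots + a_c + j - 1}{k}, \qquad
\theta (k,j) = \frac{\left( k! \, h (k,j) \right)^{1/k}}{k},
\]
where $a = (a_1,\dots,a_c)$ runs over the integer vectors with $0 \le a_i \le d_i - 1$.
\end{Def}

\begin{Lem} \label{lem:hilb}
The following hold.
\begin{enumerate}
\item If $Y$ is a smooth complete intersection of dimension $k \ge 1$ and multidegree $(d_1,\dots,d_c)$, then $h^0 (Y, \omega_Y (j)) = h (k,j)$.
\item We have $k \, \theta (k,j) \le (w+j-1) (\deg X)^{1/k}$, and $\theta (k,j) = 0$ if $w + j \le k$.
\item We have $h (k,2) \le 2^{w-k} \binom{w}{k} + 2^{w-k+1} \binom{w}{k-1}$.
\end{enumerate}
\end{Lem}

\begin{proof}
The variety $Y$ is projectively normal, with Hilbert series
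\[
\frac{\prod_{i=1}^c (1 + q + \cdots + q^{d_i-1})}{(1-q)^{k+1}},
\]
and $\omega_Y (j) \cong \mcO_Y (w-k-1+j)$.
Writing $|a| = \sum a_i$, we get
\[
h^0 (Y, \omega_Y (j)) = \sum_a \binom{w - |a| + j - 1}{k}.
\]
The substitution $a_i \mapsto d_i - 1 - a_i$ proves (1).

The sum defining $h (k,j)$ has $\deg X$ terms, each at most $\binom{w+j-1}{k}$.
This gives (2).

The coefficients of the numerator of the Hilbert series are bounded by those of $(1+q)^w$.
Hence
\[
h (k,2) \le \sum_{i=0}^w \binom{w}{i} \binom{i+1}{k}.
\]
Now (3) follows from $\binom{i+1}{k} = \binom{i}{k} + \binom{i}{k-1}$ and $\sum_i \binom{w}{i} \binom{i}{l} = 2^{w-l} \binom{w}{l}$.
\end{proof}

The rest of the paper is arranged as follows.
After recalling some facts on multiplier ideals, we bound the dimension of non-klt loci in Section \ref{sec:large}.
In Section \ref{sec:small} we turn this into a bound for thresholds, and deduce Theorem \ref{mainthm} and Corollary \ref{cor:general} from Propositions \ref{prop:large} and \ref{prop:small}.
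Corollary \ref{cor:CY} is proved in Section \ref{sec:CY}.

\subsection{Multiplier ideals}

In this subsection $Y$ is a smooth subvariety of a projective space, $\mcM \subset |\mcO_Y (m)|$ is a non-empty linear system, and $\gamma > 0$ is rational.
We put $\mcJ = \mcJ (Y, \frac{\gamma}{m} \mcM)$.

\begin{Lem}[{Nadel vanishing, \cite[Section 9.4]{Laz}}] \label{lem:nadel}
We have $H^i (Y, \omega_Y (u) \otimes \mcJ) = 0$ for all integers $i > 0$ and $u > \gamma$.
\end{Lem}

\begin{Lem}[{\cite[Section 9.5]{Laz}}] \label{lem:restr}
Let $S \subset Y$ be a smooth prime divisor which is not contained in the base locus of $\mcM$.
Then
\[
\mcJ \left( S, \tfrac{\gamma}{m} \mcM|_S \right) \subset \mcJ \cdot \mcO_S.
\]
If $S$ is a general member of a linear system, then equality holds outside the base locus of that system.
\end{Lem}

\begin{Lem}[{\cite[Theorem 1.1]{dFEM04}}] \label{lem:length}
Let $p \in Y$ be a point, $k = \dim Y$, and let $\mathfrak{a} \subsetneq \mcO_{Y,p}$ be an ideal of finite colength with log canonical threshold $\lct (\mathfrak{a})$.
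Then
\[
\dim \mcO_{Y,p} / \mathfrak{a} \ge \frac{k^k}{k! \, \lct (\mathfrak{a})^k}.
\]
\end{Lem}

\section{Non-klt loci of large dimension} \label{sec:large}

Here we show that non-klt loci of dimension greater than $n/2$ obey the same restriction as on $\mbP^n$.

\begin{Prop} \label{prop:large}
Let $\mcM \subset |mH|$ be a non-empty linear system on $X$, let $\gamma > 0$ be rational, and put $Z = \Nklt (X, \frac{\gamma}{m} \mcM)$.
If $\dim Z > n/2$, then $n - \dim Z \le \gamma$.
\end{Prop}

We compare two lemmas, which hold for arbitrary closed subschemes.

\begin{Lem} \label{lem:nonvanish}
Let $Z \subset X$ be a closed subscheme of dimension $z$.
Then $H^z (Z, \Omega_X^z|_Z) \ne 0$.
\end{Lem}

\begin{proof}
Let $W$ be a resolution of a $z$-dimensional irreducible component of $Z_{\mathrm{red}}$.
The pullback to $W$ factors as
\[
H^z (X, \Omega_X^z) \to H^z (Z, \Omega_X^z|_Z) \to H^z (W, \Omega_W^z).
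\]
The image of $c_1 (H)^z$ is non-zero, because the component has positive degree.
\end{proof}

\begin{Lem} \label{lem:vanish}
Let $Z \subsetneq X$ be a closed subscheme of dimension $z > n/2$, and put $l = n - z$.
Assume that
\[
H^i (Z, \omega_X (u)|_Z) = 0 \quad \text{for all $i > 0$ and $u \ge l$}.
\]
Then $H^z (Z, \Omega_X^z|_Z) = 0$.
\end{Lem}

\begin{proof}
Put $V = \mcO_X^{\oplus (n+c+1)}$ and $E = \bigoplus_{i=1}^c \mcO_X (d_i - 1)$.
As $X$ is smooth, the Jacobian matrix of its equations gives an exact sequence of vector bundles
\[
0 \to G \to V \to E \to 0.
\]
The map $V \to E$ is the composite of the surjection $V \to T_{\mbP^{n+c}} (-1)|_X$ in the Euler sequence and the projection to the twisted normal bundle.
Hence $G$ surjects onto $T_X (-1)$, and we obtain a surjection
\begin{equation} \label{eq:surj}
\wedge^l G \otimes \omega_X (l) \to \wedge^l T_X \otimes \omega_X \cong \Omega_X^z.
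\end{equation}

The bundle $\wedge^l G$ has the Koszul resolution
\[
0 \to \wedge^l G \to \wedge^l V \to \wedge^{l-1} V \otimes E \to \cdots \to V \otimes S^{l-1} E \to S^l E \to 0.
\]
All its terms are locally free, so it remains exact after tensoring with $\omega_X (l)|_Z$.
Every term to the right of $\wedge^l G$ then becomes a direct sum of sheaves $\omega_X (u)|_Z$ with $u \ge l$, and these have no higher cohomology.
Thus $\wedge^l G \otimes \omega_X (l)|_Z$ has an acyclic resolution in degrees $0,\dots,l$.
Since $z > l$, we get
\[
H^z (Z, \wedge^l G \otimes \omega_X (l)|_Z) = 0.
\]
The functor $H^z (Z,-)$ is right exact on coherent sheaves because $\dim Z = z$.
The assertion now follows from \eqref{eq:surj}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:large}]
Put $l = n - \dim Z$ and suppose that $l > \gamma$.
Let $\mcJ$ be the ideal sheaf of $Z$.
For $u \ge l$, consider the exact sequence
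\[
0 \to \omega_X (u) \otimes \mcJ \to \omega_X (u) \to \omega_X (u)|_Z \to 0.
\]
The first term has no higher cohomology by Lemma \ref{lem:nadel}, and the second has none by Kodaira vanishing.
So $Z$ satisfies the assumption of Lemma \ref{lem:vanish}, whose conclusion contradicts Lemma \ref{lem:nonvanish}.
\end{proof}

The bound $n/2$ cannot be lowered.

\begin{Ex}
Fix $1 \le z \le n/2$ and put $l = n - z$.
Let $X$ be a general intersection of $c$ quadrics containing a linear space $\Lambda \cong \mbP^z$.
Along $\Lambda$, the Jacobian matrix is a general $c \times (l+c)$ matrix of linear forms.
It has rank $c$ everywhere since $l + 1 > z$, so $X$ is smooth.

Let $N$ be the normal bundle of $\Lambda$ in $X$.
Then $N (-1)$ is the kernel of $\mcO_{\Lambda}^{\oplus (l+c)} \to \mcO_{\Lambda} (1)^{\oplus c}$, and $N (c-1)$ is globally generated by Cramer's rule.
Hence $N^{\vee}$ is a subsheaf of $\mcO_{\Lambda} (c-1)^{\oplus l}$.
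Vanishing to order greater than $lm$ along $\Lambda$ therefore imposes at most
\[
\sum_{i=0}^{lm} h^0 (\Lambda, (S^i N^{\vee}) (m)) \le \binom{lm + l}{l} \binom{(1 + lc) m + z}{z}
\]
conditions on $H^0 (X, \mcO_X (m))$.
This space has dimension $2^c m^n/n! + O (m^{n-1})$.
If $2^c > \binom{n}{l} l^l (1 + lc)^z$, which holds for large $c$, we obtain an effective $D \sim_{\mbQ} H$ with $\mult_{\Lambda} D > l$.
Then $\Lambda \subset \Nklt (X, \gamma D)$ for some $\gamma < 1$.
\end{Ex}

\section{Non-klt loci of small dimension} \label{sec:small}

The next statement converts a bound for the dimension of non-klt loci into a bound for the threshold.

\begin{Prop} \label{prop:small}
Let $\mcM \subset |mH|$ be a non-empty linear system on $X$, and let $j$ and $k \le n$ be positive integers.
Assume that
\[
\dim \Nklt \left( X, \tfrac{\gamma}{m} \mcM \right) \le n - k
\]
for all rational $\gamma$ with $0 < \gamma < j$.
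Then
\[
\lct \left( X, \tfrac{1}{m} \mcM \right) \ge \frac{j}{1 + \theta (k,j)}.
\]
\end{Prop}

\begin{proof}
Put $\gamma_0 = \lct (X, \frac{1}{m} \mcM)$.
There is nothing to prove unless $\gamma_0 < j$.
Choose a rational number $\gamma$ with $\gamma_0 < \gamma < j$ and a point $p \in \Nklt (X, \frac{\gamma_0}{m} \mcM)$.

Let $Y$ be the intersection of $X$ with $n-k$ general hyperplanes through $p$.
It is a smooth complete intersection of dimension $k$ and of the same multidegree as $X$, and it is not contained in the base locus of $\mcM$.
Let $\mathfrak{b}$ be the base ideal of $\mcM|_Y$ and put $\mcJ = \mcJ (Y, \frac{\gamma}{m} \mcM|_Y)$.

The hyperplanes through $p$ have no other base point.
By the assumption and the second part of Lemma \ref{lem:restr}, the sheaf $\mcO_Y/\mcJ$ has finite support.
Lemma \ref{lem:nadel} gives $H^1 (Y, \omega_Y (j) \otimes \mcJ) = 0$, so that $H^0 (Y, \omega_Y (j))$ surjects onto $H^0 (Y, \omega_Y (j) \otimes \mcO_Y/\mcJ)$.
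By Lemma \ref{lem:hilb}(1),
\begin{equation} \label{eq:upper}
\dim \mcO_{Y,p}/\mcJ_p \le h (k,j).
\end{equation}

By the first part of Lemma \ref{lem:restr}, we have $p \in \Nklt (Y, \frac{\gamma_0}{m} \mcM|_Y)$.
So there is a prime divisor $F$ over $Y$, whose center contains $p$, such that
\[
A_Y (F) \le \frac{\gamma_0}{m} \ord_F (\mathfrak{b}).
\]
Every $f \in \mcJ_p$ satisfies
\[
\ord_F (f) > \frac{\gamma}{m} \ord_F (\mathfrak{b}) - A_Y (F) \ge \left( \frac{\gamma}{\gamma_0} - 1 \right) A_Y (F).
\]
Thus $\mcJ_p$ is a proper ideal and $1/\lct (\mcJ_p) \ge \gamma/\gamma_0 - 1$.
By Lemma \ref{lem:length},
\begin{equation} \label{eq:lower}
\dim \mcO_{Y,p}/\mcJ_p \ge \frac{k^k}{k!} \left( \frac{\gamma}{\gamma_0} - 1 \right)^k.
\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower}, we obtain $\gamma/\gamma_0 \le 1 + \theta (k,j)$.
It remains to let $\gamma$ tend to $j$.
\end{proof}

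\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $0 < \gamma < j$ be rational.
The support of $\Nklt (X, \frac{\gamma}{m} \mcM)$ lies in the base locus of $\mcM$, so its codimension is greater than $\gamma$.
By Proposition \ref{prop:large}, its dimension is at most $\lfloor n/2 \rfloor = n - k$.
Both assertions follow from Proposition \ref{prop:small} and Lemma \ref{lem:hilb}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
An effective $\mbQ$-divisor $D \sim_{\mbQ} H$ has a multiple $mD \in |mH|$.
The lower bound is Theorem \ref{mainthm}(1) for this divisor, with $j = 1$.

For the upper bound, take a point $p \in X$ and a number $0 < t < (\deg X)^{1/n}$.
By the Riemann--Roch theorem there is an effective $D \sim_{\mbQ} H$ with $\mult_p D \ge t$.
The blowup of $p$ shows that $\lct (X,D) \le n/t$.

Under the last assumptions of the corollary we have $c/k \le 2b$.
Hence $w/k \le 2b (d-1)$ and $(\deg X)^{1/k} \le d^{2b}$, which gives the last bound.
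\end{proof}

\section{Fano and Calabi--Yau complete intersections} \label{sec:CY}

For $n \ge 3$ we can gain a factor of two by treating hyperplane sections separately.
Corollary \ref{cor:CY} will follow from this and two numerical estimates.

\begin{Prop} \label{prop:prime}
Assume that $n \ge 3$, and put $k = \lceil n/2 \rceil$.
Let $S \in |mH|$ be a prime divisor on $X$.
\begin{enumerate}
\item If $m = 1$, then $\lct (X,S) \ge 1/(1 + \theta (n,1))$.
\item If $m \ge 2$, then $\lct (X, \frac{1}{m} S) \ge 2/(1 + \theta (k,2))$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $m = 1$.
We recall why $S$ has only isolated singularities.
Suppose that $S$ is singular along an irreducible curve $\Gamma$.
The differential of the linear form defining $S$ is then a nowhere vanishing section of the twisted conormal bundle $\bigoplus \mcO_{\Gamma} (1 - d_i)$ of $X$.
This is impossible because $d_i \ge 2$.
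Hence $\Nklt (X, \gamma S)$ is finite for $\gamma < 1$, and (1) follows from Proposition \ref{prop:small} with $j = 1$ and with $n$ in place of $k$.

Let $m \ge 2$ and $0 < \gamma < 2$.
The coefficient of the prime divisor $S$ in $\frac{\gamma}{m} S$ is less than $1$, so $\Nklt (X, \frac{\gamma}{m} S)$ has codimension at least $2 > \gamma$.
By Proposition \ref{prop:large}, its dimension is at most $n - k$.
Now (2) follows from Proposition \ref{prop:small} with $j = 2$.
\end{proof}

\begin{Lem} \label{lem:num}
Assume that $n \ge 3$ and $w \le n+1$, and put $k = \lceil n/2 \rceil$.
\begin{enumerate}
\item We have $\theta (n,1) < 2$, and $\theta (n,1) < 1$ if $n \ge 4$.
\item We have $\theta (k,2) < 9$, and $\theta (k,2) < 3$ if $n \ge 599$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $K_X \sim (w-n-1)H$ and $c \le w \le n+1$, Lemma \ref{lem:hilb}(1) gives
\[
h (n,1) \le h^0 (X, \mcO_X (1)) = n + c + 1 \le 2 (n+1).
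\]
Therefore $\theta (n,1)^n \le 2 (n+1)!/n^n$.
The right-hand side is decreasing in $n$, and it equals $48/27$ for $n = 3$ and $240/256$ for $n = 4$.
This proves (1).

We have $w \le 2k+1$, and every binomial coefficient $\binom{2k+1}{i}$ is at most $4^k$.
By Lemma \ref{lem:hilb}(3),
\[
h (k,2) \le 2^{k+1} \binom{2k+1}{k} + 2^{k+2} \binom{2k+1}{k-1} \le 6 \cdot 8^k.
\]
For $k = 2$ the middle term is $160$, so $\theta (2,2) \le \sqrt{80} < 9$.
For $k \ge 3$ we use
\[
\theta (k,2) \le \frac{8 \, (6 \, k!)^{1/k}}{k}.
\]
The inequality $6 \, k! < (9k/8)^k$ holds for $k = 3$, and then for all $k \ge 3$ by induction.
Hence $\theta (k,2) < 9$.

Finally, let $n \ge 599$, so that $k \ge 300$.
We need $6 \, k! < (3k/8)^k$.
As $k! \le e \sqrt{k} \, (k/e)^k$, it is enough to have
\[
1 + \log 6 + \tfrac{1}{2} \log k < k \log (3e/8).
\]
We have $\log (3e/8) > 0.019$.
At $k = 300$ the left-hand side is less than $5.65$ and the right-hand side is greater than $5.7$.
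For $k \ge 300$ the right-hand side also has the larger derivative.
This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CY}]
The variety $X$ is Fano or Calabi--Yau exactly when $w \le n+1$.
By the Lefschetz theorem, $\operatorname{Pic} (X)$ is generated by $H$.
Every effective $\mbQ$-divisor $D \sim_{\mbQ} H$ is thus a convex combination of divisors $\frac{1}{m} S$, where $S \in |mH|$ is prime.
Log canonicity is preserved by convex combinations, so Proposition \ref{prop:prime} gives
\[
\lct (X;H) \ge \min \left\{ \frac{1}{1 + \theta (n,1)}, \ \frac{2}{1 + \theta (\lceil n/2 \rceil,2)} \right\}.
\]
By Lemma \ref{lem:num}, the right-hand side is greater than $1/5$, and it is greater than $1/2$ when $n \ge 599$.
\end{proof}

\begin{thebibliography}{dFEM04}

\bibitem[Ch01]{Ch01}
I.~Cheltsov, \emph{Log canonical thresholds on hypersurfaces}, Sb. Math. \textbf{192} (2001), 1241--1257.

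\bibitem[Ch06]{Ch06}
I.~Cheltsov, \emph{Double cubics and double quartics}, Math. Z. \textbf{253} (2006), 75--86.

\bibitem[dFEM03]{dFEM03}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. \textbf{10} (2003), 219--236.

\bibitem[dFEM04]{dFEM04}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem[Fl86]{Fl86}
H.~Flenner, \emph{The infinitesimal Torelli problem for zero sets of sections of vector bundles}, Math. Z. \textbf{193} (1986), 307--322.

\bibitem[Kol19]{Kol19}
J.~Koll\'ar, \emph{The rigidity theorem of Fano--Segre--Iskovskikh--Manin--Pukhlikov--Corti--Cheltsov--de Fernex--Ein--Musta\c{t}\u{a}--Zhuang}, in: Birational geometry of hypersurfaces, Lect. Notes Unione Mat. Ital. \textbf{26}, Springer, 2019.

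\bibitem[Laz]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Pu02]{Pu02}
A.~V.~Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv. Math. \textbf{66} (2002), 1243--1269.

\bibitem[Pu18]{Pu18}
A.~V.~Pukhlikov, \emph{Canonical and log canonical thresholds of Fano complete intersections}, Eur. J. Math. \textbf{4} (2018), 381--398.

\bibitem[Su17]{Su17}
F.~Suzuki, \emph{Birational rigidity of complete intersections}, Math. Z. \textbf{285} (2017), 479--492.

\bibitem[Ti87]{Ti87}
G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1 (M) > 0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem[Zh20]{Zh20}
Z.~Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index $1$}, with an appendix written jointly with C.~Stibitz, Duke Math. J. \textbf{169} (2020), 2205--2229.

\end{thebibliography}

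\end{document}
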